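\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Maj}{Maj}

\begin{document}

\title{ACMN-spaces: an axiomatic characterization of the median procedure for partitions, weak orders, and partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a profile of binary relations of some type, the median procedure returns the relations of this type at minimum total symmetric difference distance from the profile. For linear orders this is Kemeny's rule, which Young and Levenglick (1978) characterized by neutrality, consistency, and a Condorcet axiom. Finding such a characterization for partitions and for the other classical types of relations is an old problem of consensus theory. In this paper, we show that Anonymity (A), Consistency (C), Majority (M), and Neutrality (N) characterize the median procedure on partitions, on preorders, and on weak orders, for any number of alternatives. They characterize it on partial orders if and only if the number of alternatives is not three. No continuity axiom is used. We also prove that in every judgment aggregation space where all majority margins can occur, the median procedure is characterized by (A), (C), (M), and an axiom (P) on balanced Condorcet paradoxes.
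\end{abstract}

\maketitle

\section{Introduction}

The median procedure is a classical way to aggregate binary relations. One fixes a class $X$ of relations on a finite set of alternatives and measures the distance between two relations by the size of their symmetric difference. The \emph{medians} of a profile are the members of $X$ with the smallest distance sum to the profile. Kemeny~\cite{Ke,KeSn} proposed this procedure for rankings with ties, i.e., for weak orders. R\'egnier~\cite{Re} proposed it for partitions, where it is now also called consensus clustering, and Bogart~\cite{Bo} studied the distance for partial orders. Barth\'elemy and Monjardet~\cite{BaMo} placed all these cases in one framework.

The main axiomatic result on the median procedure is due to Young and Levenglick~\cite{YoLe}: on \emph{linear} orders, it is the only anonymous rule that is neutral, consistent, and Condorcet. Other characterizations for linear orders are known~\cite{Yo88,Le}, and there are characterizations on median semilattices and median graphs~\cite{BaJa,McMuPo,MuNo}, where the majority is always feasible. The question of a counterpart of the Young--Levenglick theorem for the other classes of relations goes back to~\cite{BaMo}; see~\cite{BaLe} for partitions and~\cite{DaMc} for a survey. As far as we know, it has remained open. The closest result is that of Nehring and Pivato~\cite{NePi22}, who characterize the median rule in judgment aggregation under regularity conditions. They assume consistency, continuity, and ensemble supermajority efficiency. The last axiom compares the sizes of conflicting majorities, and it does so across several copies of the aggregation problem.

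B\'en\'eteau, Chalopin, Chepoi, and Vax\`es~\cite{BCCV} characterized the median function on graphs with connected medians and on modular graphs with $G^2$-connected medians. To compare two nearby vertices, they complete an arbitrary profile into a sum of small profiles at which both vertices win. Consistency then shows that the consensus function compares these vertices as the distance sum does, and unimodality of the distance sum finishes the proof. Their theorems do not apply to relations, since medians need not be connected there: already the linear orders on three alternatives form a 6-cycle, on which they construct a second consistent function.

In this paper, we use their completion method to solve the problem for relations. First, we replace unimodality by a local-to-global theorem (Theorem~\ref{th-local}): if the comparison of outcomes fails somewhere, then it fails on an interval of a very restricted shape. Second, we deduce that anonymity (A), consistency (C), a majority axiom (M), and a paradox axiom (P) characterize the median procedure whenever all majority margins can occur (Theorem~\ref{th-mcg}). In these spaces, the ensembles of~\cite{NePi22} are therefore not needed (Corollary~\ref{cor-sme}). Third, we prove that (A), (C), (M), and neutrality (N) characterize the median procedure on partitions and preorders (Theorem~\ref{th-part}) and on weak orders (Theorem~\ref{th-weak}). Finally, we show that the same holds for partial orders, except on exactly three alternatives (Theorem~\ref{th-poset}).

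\section{Preliminaries}

\subsection{Spaces and medians}
Let $E$ be a finite set of \emph{issues}. A \emph{space} is a pair $(X,Y)$ with $\varnothing\ne X\subseteq Y\subseteq 2^E$. The members of $X$ are the \emph{outcomes} and those of $Y$ are the \emph{ballots}. If $Y=X$, we denote the space by $X$. Let $d(x,y)=|x\sd y|$. The \emph{interval} between two outcomes is $I(x,y)=\{t\in X: x\cap y\subseteq t\subseteq x\cup y\}$, and $I^\circ(x,y)=I(x,y)\setminus\{x,y\}$.

A \emph{profile} $\pi$ is a finite sequence of ballots, and $\pi(u)$ is the number of occurrences of the ballot $u$. The set $\Med(\pi)$ consists of the outcomes $t$ minimizing $F_\pi(t)=\sum_u\pi(u)d(u,t)$. The \emph{margin} of $\pi$ is the vector $w_\pi\in\Q^E$ given by
\[
w_\pi(e)=\sum_{u\ni e}\pi(u)-\sum_{u\not\ni e}\pi(u).
\]
For $w\in\Q^E$, the \emph{score} of $t$ is $w(t)=\sum_{e\in t}w(e)$. Since $F_\pi(t)=F_\pi(\varnothing)-w_\pi(t)$, the medians are the outcomes of maximum score.

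Let $\chi_e$ be the unit vector of the issue $e$. The vectors $\chi_e$ and $-\chi_e$ are called \emph{literals}. An outcome $t$ \emph{satisfies} $\chi_e$ if $e\in t$, and it satisfies $-\chi_e$ otherwise. We identify a set $p$ of literals on distinct issues with its sum, and we denote by $X_p$ the set of outcomes satisfying all literals of $p$. A \emph{paradox} is an inclusion-minimal set $p$ with $X_p=\varnothing$. The \emph{majority literals} of $\pi$ are the $\chi_e$ with $w_\pi(e)>0$ and the $-\chi_e$ with $w_\pi(e)<0$. Let $\Maj(\pi)$ be the set of outcomes satisfying all of them. If $\Maj(\pi)\neq\varnothing$, then $\Med(\pi)=\Maj(\pi)$.

\subsection{Classes of relations}
Let $V$ be a set of $m$ \emph{alternatives}. In all the following spaces, $Y=X$.

For \emph{partitions} of $V$, the issues are the unordered pairs of alternatives, and a partition is the set of pairs lying in a common class. For \emph{linear orders}, the issues are again the unordered pairs, and the two literals on $\{a,b\}$ are $a\succ b$ and $b\succ a$.

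For the other classes, the issues are the \emph{arcs} $ab$, i.e., the ordered pairs of distinct alternatives. A \emph{preorder} is a reflexive and transitive relation, identified with its set of arcs. A \emph{partial order} is a transitive and asymmetric set of arcs. A \emph{weak order} is given by an ordered partition of $V$ into \emph{blocks}, and it consists of the arcs going from a block to a later block. For a weak order $t$, we write $a\succ b$ if $ab\in t$ and $a\succsim b$ if $ba\notin t$. On weak orders, $d$ is the Kemeny--Snell distance.

\subsection{Axioms}
A \emph{consensus function} $L$ maps each profile $\pi$ to a nonempty set $L(\pi)$ of outcomes, the \emph{winners}. We write $\pi+\rho$ for the concatenation of two profiles. We consider the following axioms.
\begin{itemize}
\item[(A)] \emph{Anonymity:} $L(\pi)$ does not depend on the order of the ballots.
\item[(C)] \emph{Consistency:} if $L(\pi)\cap L(\rho)\ne\varnothing$, then $L(\pi+\rho)=L(\pi)\cap L(\rho)$.
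\item[(M)] \emph{Majority:} if $\Maj(\pi)\neq\varnothing$, then $L(\pi)=\Maj(\pi)$.
\item[(P)] \emph{Paradox:} if $w_\pi$ is a positive multiple of a paradox $\kappa$, then every outcome violating exactly one literal of $\kappa$ belongs to $L(\pi)$.
\item[(N)] \emph{Neutrality} (for relations): $L(g\pi)=gL(\pi)$ for every permutation $g$ of $V$.
\end{itemize}
Axiom (M) is Condorcet's principle in the form called majority-preservation in~\cite{LPSTV}. It uses only the signs of the margins. For weak and partial orders, $\chi_{ab}$ is a majority literal when more than half of all ballots contain $ab$. For two outcomes $x,y$, axiom (M) gives $L(x+y)=I(x,y)$, which is the betweenness axiom (B) of~\cite{BCCV}. Axiom (P) plays the role of their triangle axiom.

The function $\Med$ satisfies all five axioms. We name consensus functions by the axioms they satisfy, and we call a space an \emph{ACMP-space} (respectively, an \emph{ACMN-space}) if $\Med$ is its only ACMP-function (respectively, ACMN-function).

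By (A) and (C), $L(\pi)$ depends only on the numbers $\pi(u)$ up to a common positive factor. From now on, a profile is thus any nonnegative vector of $\Q^Y$, and $L(0)=X$. All the axioms remain valid for such profiles. We extend $\pi\mapsto w_\pi$ linearly to $\Q^Y$. Following~\cite{NePi11}, a space is a \emph{McGarvey space} if every vector of $\Q^E$ is the margin of a profile. For example, $(X,2^E)$ is a McGarvey space for every $X$.

\section{ACM(P)-spaces}

In this section, $L$ is an ACM-function. We prove the local-to-global theorem and apply it to McGarvey spaces, and then to partitions and preorders.

\subsection{Properties of ACM-functions}
The first lemma is a form of the quasi-Condorcet property of~\cite{BaJa}.

\begin{lemma}\label{lem-qc}
Let $x\in L(\pi)$ and $y\in X$. If $w_\pi\ge0$ on $y\setminus x$ and $w_\pi\le 0$ on $x\setminus y$, then $w_\pi=0$ on $x\sd y$ and $y\in L(\pi)$.
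\end{lemma}

\begin{proof}
Let $\pi'=\pi+N(x+y)$ with $N$ large. Then $y\in\Maj(\pi')$. By (M) and (C), $\Maj(\pi')=L(\pi')=L(\pi)\cap I(x,y)$, and this set contains $x$. Hence $y\in L(\pi)$, and $w_\pi=w_{\pi'}=0$ on $x\sd y$.
\end{proof}

A pair of distinct outcomes $x,y$ is \emph{regular} if the following holds for every profile $\pi$, and also with $x$ and $y$ exchanged:
\[
\text{if } x\in L(\pi) \text{ and } w_\pi(y)\ge w_\pi(x), \text{ then } w_\pi(y)=w_\pi(x) \text{ and } y\in L(\pi).
\]
If all pairs are regular, then every winner is a median and every median is a winner, i.e., $L=\Med$.

The next lemma uses symmetrization, as in~\cite{YoLe}. It concerns the classes other than linear orders, in which the permutations of $V$ permute the issues.

\begin{lemma}\label{lem-sym}
Suppose that $L$ satisfies (N). If a group $G$ of permutations of $V$ fixes $x$ and $y$ and is transitive on $x\sd y$, then the pair $x,y$ is regular.
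\end{lemma}

\begin{proof}
By transitivity, one of $x,y$ contains the other. Let $x\in L(\pi)$ with $w_\pi(y)\ge w_\pi(x)$, and let $\bar\pi=\sum_{g\in G}g\pi$. Then $x\in\bigcap_g gL(\pi)=L(\bar\pi)$. The margin $w_{\bar\pi}$ is constant on $x\sd y$, and $w_{\bar\pi}(y)-w_{\bar\pi}(x)=|G|(w_\pi(y)-w_\pi(x))\ge0$. By Lemma~\ref{lem-qc}, this difference is zero and $y\in L(\bar\pi)\subseteq L(\pi)$.
\end{proof}

A \emph{tie} for $x,y$ is a profile $\gamma$ with $x,y\in L(\gamma)$ and $w_\gamma(x)=w_\gamma(y)$. By (C), the ties form a convex cone. Its linear span $H_{xy}$ is contained in the hyperplane $Z_{xy}=\{\delta\in\Q^Y: w_\delta(x)=w_\delta(y)\}$. The following lemma is the completion argument of~\cite{BCCV} in linear form.

\begin{lemma}\label{lem-compl}
If $H_{xy}=Z_{xy}$, then the pair $x,y$ is regular.
\end{lemma}

\begin{proof}
Let $x\in L(\pi)$ with $w_\pi(y)\ge w_\pi(x)$. The ballot $y$ gives a larger score to $y$ than to $x$, so $\pi-\lambda y\in Z_{xy}$ for some $\lambda\ge0$. Thus $\pi+\gamma=\lambda y+\gamma'$ for two ties $\gamma,\gamma'$. By (C), $L(\pi)\cap L(\gamma)=L(\lambda y)\cap L(\gamma')$. The left side contains $x$ and the right side contains $y$. Hence $y\in L(\pi)$ and $x\in L(\lambda y)$, and the latter forces $\lambda=0$.
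\end{proof}

Two issues $e,f\in x\sd y$ are \emph{linked} by a tie $\gamma$ if they are the only issues of $x\sd y$ on which $w_\gamma$ is nonzero.

\begin{lemma}\label{lem-link}
Let $D=x\sd y$. Suppose that every vector of $\Q^D$ is the restriction of a margin and that the graph of linked issues on $D$ is connected. Then the pair $x,y$ is regular.
\end{lemma}

\begin{proof}
Let $R(\delta)$ be the restriction of $w_\delta$ to $D$. Write $\delta\in\ker R$ as a difference $\pi-\pi'$ of profiles, and pick a profile $\sigma$ with $R(\sigma)=-R(\pi)$. For large $N$, the profiles $\pi+\sigma+N(x+y)$ and $\pi'+\sigma+N(x+y)$ are ties by (M). Hence $\ker R\subseteq H_{xy}$. The space $R(Z_{xy})$ has dimension $|D|-1$, and the edges of a spanning tree give $|D|-1$ independent vectors of $R(H_{xy})$. Thus $H_{xy}=Z_{xy}$, and Lemma~\ref{lem-compl} applies.
\end{proof}

\subsection{A local-to-global theorem}
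A pair $x,y$ is \emph{confined} if for every profile $\pi$ there is a profile $\rho$ such that $I(x,y)\subseteq \Maj(\rho)$ and $L(\pi+\rho)\subseteq I(x,y)$. The next notion depends only on the space. The pair $x,y$ is \emph{thin} with \emph{apex} $z\in I^\circ(x,y)$ if
\begin{enumerate}[(i)]
\item some margin $w$ satisfies $w(x)=w(y)>w(t)$ for all $t\in I^\circ(x,y)$;
\item every margin $w$ with $w(x)=w(y)\ge w(z)$ satisfies $w(x)\ge w(t)$ for all $t\in I(x,y)$.
\end{enumerate}

\begin{theorem}\label{th-local}
Let $L\ne\Med$ be an ACM-function for which all pairs are confined, and let $x,y$ be a non-regular pair at minimum distance. Then either $I^\circ(x,y)=\varnothing$, or $x,y$ is thin with an apex $z$ such that $w_\gamma(z)=w_\gamma(x)$ for every tie $\gamma$.
\end{theorem}

\begin{proof}
Write $I,I^\circ,H,Z$ for $I(x,y),I^\circ(x,y),H_{xy},Z_{xy}$, and suppose that $I^\circ\neq\varnothing$. For $t\in I^\circ$, the pairs $x,t$ and $t,y$ are regular by minimality. Let $\varphi_t(\pi)=w_\pi(x)-w_\pi(t)$.

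Up to exchanging $x$ and $y$, there is a profile $\pi$ with $x\in L(\pi)$ such that either $w_\pi(y)>w_\pi(x)$, or $\pi\in Z$ and $y\notin L(\pi)$. In the first case, add to $\pi$ the positive multiple of $x$ that brings it into $Z$; then $x$ is the only winner. So we can assume that $\pi\in Z$, $x\in L(\pi)$, and $y\notin L(\pi)$. If $\varphi_t(\pi)\le0$ for some $t\in I^\circ$, then regularity gives $\varphi_t(\pi)=0$ and $t\in L(\pi)$, and then $y\in L(\pi)$. Hence $\varphi_t(\pi)>0$ for all $t\in I^\circ$, which proves (i).

Consider the polyhedral cone
\[
W=\{\sigma\in Z:\ \sigma\ge0 \text{ and } \varphi_t(\sigma)\ge0 \text{ for all } t\in I^\circ\}.
\]
The sum of all ballots, plus a suitable multiple of $x$ or $y$, is a strictly positive vector of $Z$. Adding a small multiple of it to $\pi$ makes all the inequalities of $W$ strict. Thus $W$ has full dimension in $Z$.

\begin{claim}\label{cl-facet}
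If $\sigma\in W$ and $\varphi_z(\sigma)=0$ for some $z\in I^\circ$, then $\sigma\in H$.
\end{claim}

\begin{proof}
Choose $\rho$ with $I\subseteq\Maj(\rho)$ and $L(\sigma+\rho)\subseteq I$. Then $\rho$ is a tie and $w_\rho$ is constant on $I$. So $x$, $y$, and $z$ all have maximum score in $I$ at $\sigma+\rho$. If $x$ or $y$ wins at $\sigma+\rho$, then so does $z$, by regularity. Hence some $t\in I^\circ$ wins in any case. By regularity of $t,x$ and of $t,y$, both $x$ and $y$ win. Thus $\sigma+\rho$ is a tie and $\sigma\in H$.
\end{proof}

Let $t\in I^\circ$, say with $d(t,x)\ge d(t,y)$, and let $\lambda=(d(t,x)-d(t,y))/d(x,y)$. Then $t+\lambda x\in Z$. Since $\lambda<1$, the outcome $t$ is the only median of this profile, so $t+\lambda x\notin W$. Therefore an irredundant subsystem of the inequalities defining $W$ in $Z$ contains some inequality $\varphi_z\ge0$.

The inequalities of such a subsystem define facets of $W$ spanning distinct hyperplanes of $Z$. By Claim~\ref{cl-facet}, the hyperplane $Z\cap\ker\varphi_z$ is contained in $H$. By Lemma~\ref{lem-compl}, $H\neq Z$. Hence $H=Z\cap\ker\varphi_z$, and the subsystem contains no other inequality $\varphi_t\ge0$. Consequently $W=\{\sigma\in Z:\sigma\ge0,\ \varphi_z(\sigma)\ge0\}$, which is (ii).
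\end{proof}

\subsection{McGarvey spaces are ACMP-spaces}
In a McGarvey space, $L(\pi)$ depends only on $w_\pi$, by the cancellation argument of~\cite{YoLe}. Indeed, let $w_\pi=w_{\pi'}=-w_\sigma$. Then $L(\pi+\sigma)=L(\pi'+\sigma)=X$ by (M), whence $L(\pi)=L(\pi+\sigma+\pi')=L(\pi')$. We thus write $L(w)$ for $w\in\Q^E$.

\begin{lemma}\label{lem-conf}
Let $L$ be an ACMP-function on a McGarvey space. If $X_p\neq\varnothing$ and $w\in\Q^E$, then $L(w+Np)\subseteq X_p$ for all large $N$.
\end{lemma}

\begin{proof}
We use downward induction on the number of literals of $p$. Since $L(p)=X_p$, by (C) it suffices to find one $N\ge0$ such that $L(w+Np)$ meets $X_p$. Suppose that there is none. Then some $z\notin X_p$ belongs to $L(w+Np)$ for infinitely many integers $N$.

Suppose that $z$ and some member of $X_p$ satisfy the same literal $\ell$ on an issue not occurring in $p$. Then $z\in L(N\ell)$, so $z\in L(w+N(p+\ell))$ for infinitely many $N$. This contradicts the induction hypothesis for $p+\ell$. Hence every member of $X_p$ disagrees with $z$ on all issues not occurring in $p$, and so $X_p$ is a singleton $\{x\}$.

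We assert that $x\in L(\ell+p)$ for every literal $\ell$. If $x$ satisfies $\ell$ or if $-\ell$ belongs to $p$, this follows from (M). Otherwise, $p+\ell$ contains a paradox $\kappa$, and $\ell$ is the only literal of $\kappa$ that $x$ violates. Then $x\in L(\kappa)$ by (P) and $x\in L(p+\ell-\kappa)$ by (M), and the assertion follows from (C). Now write $w=\sum_\ell\lambda_\ell\ell$ with all $\lambda_\ell\ge 0$. By (C), $x\in L(w+Np)$ for $N=\sum_\ell\lambda_\ell$, a contradiction.
\end{proof}

\begin{theorem}\label{th-mcg}
Every McGarvey space is an ACMP-space.
\end{theorem}

\begin{proof}
Let $L\neq\Med$ be an ACMP-function. For a pair $x,y$, let $p$ be the set of literals satisfied by both $x$ and $y$. Then $X_p=I(x,y)$, so the pair is confined by Lemma~\ref{lem-conf}. Now let $x,y$ be as in Theorem~\ref{th-local}.

For distinct $e,f\in x\sd y$, let $\ell_e$ be the literal of $y$ on $e$ and let $\ell'_f$ be the literal of $x$ on $f$. Suppose that no member of $I(x,y)$ satisfies both. Then $p+\ell_e+\ell'_f$ contains a paradox $\kappa$. Among these literals, $x$ violates only $\ell_e$ and $y$ violates only $\ell_f'$. Hence $\kappa$ contains $\ell_e$ and $\ell_f'$, and by (P) a profile with margin $\kappa$ is a tie linking $e$ and $f$.

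If $I^\circ(x,y)=\varnothing$, this applies to all $e,f$, and the pair is regular by Lemma~\ref{lem-link}, a contradiction. So the pair is thin, with an apex $z$ as in Theorem~\ref{th-local}. Choose $e,f\in x\sd y$ such that $z$ agrees with $x$ on $e$ and with $y$ on $f$. For $w=\ell_e+\ell'_f$ we have $w(x)=w(y)>w(z)$. By (ii), no member of $I(x,y)$ satisfies both literals. We obtain a tie with margin $\kappa$, and $z$ violates two literals of $\kappa$. Thus $z$ has a smaller score than $x$ at this tie, contrary to Theorem~\ref{th-local}.
\end{proof}

For $q>0$, let $n_q(t)$ be the number of majority literals violated by $t$ whose margin has absolute value at least $q$. An outcome $x$ \emph{dominates} $y$ if $n_q(x)\le n_q(y)$ for all $q$, with strict inequality for some $q$. A consensus function is \emph{supermajority efficient}~\cite{NePi19} if it never selects a dominated outcome. It is \emph{continuous} if for all $\pi,\rho$ we have $L(N\pi+\rho)\subseteq L(\pi)$ for large $N$.

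\begin{corollary}\label{cor-sme}
On a McGarvey space, $\Med$ is the only anonymous, consistent, continuous, and supermajority efficient consensus function.
\end{corollary}

\begin{proof}
The function $\Med$ is continuous, and it is supermajority efficient because it minimizes $\int_0^\infty n_q(t)\,dq$. Conversely, let $L$ have the four properties. If $x\in\Maj(\pi)$, then efficiency gives $L(\pi)\subseteq\Maj(\pi)$ and $L(N\pi+x)=\{x\}$. By continuity, $x\in L(\pi)$, which proves (M).

Let $w_\pi$ be a paradox of which $x$ violates only the literal $\ell$, and let $N\ge2$. At $N\pi+x$, the outcome $x$ violates a single majority literal, of margin $N-1$. Any other outcome violates a literal of margin $N+1$, or it violates both $\ell$ and a literal of margin $1$. Hence $L(N\pi+x)=\{x\}$ and $x\in L(\pi)$. This proves (P), and Theorem~\ref{th-mcg} applies.
\end{proof}

\subsection{Partitions and preorders are ACMN-spaces}
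Let $L$ be an ACM-function on a McGarvey space and let $\kappa$ be a paradox. A literal $\ell$ of $\kappa$ is \emph{sacrificed} if some outcome violating only $\ell$ in $\kappa$ belongs to $L(\kappa)$. By Lemma~\ref{lem-qc}, all such outcomes then belong to $L(\kappa)$. Thus (P) says that every literal of every paradox is sacrificed.

\begin{lemma}\label{lem-sacr}
Some literal of $\kappa$ is sacrificed.
\end{lemma}

\begin{proof}
An outcome $t\in L(\kappa)$ violates some literal $\ell$ of $\kappa$. By minimality of $\kappa$, some outcome $t'$ violates only $\ell$. By Lemma~\ref{lem-qc}, $t'\in L(\kappa)$.
\end{proof}

\begin{theorem}\label{th-part}
For every $m$, the partitions of $V$ form an ACMN-space, and so do the preorders and the linear orders.
\end{theorem}

\begin{proof}
First consider partitions and preorders. The sets $E$, $\varnothing$, and $\{e\}$ are ballots. The profile formed by $E$ and $\{e\}$ has margin $2\chi_e$, and the ballot $\varnothing$ has margin $-\sum_e\chi_e$. Hence both spaces are McGarvey spaces. By Theorem~\ref{th-mcg}, it suffices to show that every ACMN-function satisfies (P).

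A set of literals is satisfiable if and only if the transitive closure of its positive literals satisfies its negative literals. So a paradox consists of the positive literals on the issues $a_0a_1,\dots,a_{k-1}a_k$ of a simple path with $k\ge2$, and of the negative literal on $a_0a_k$. For $1\le i\le k$, let $P=\{a_0,\dots,a_{i-1}\}$ and $Q=\{a_i,\dots,a_k\}$. Let $x_i$ consist of all issues inside $P$ and all issues inside $Q$, and let $y_i=x_i\cup\{ab: a\in P,\ b\in Q\}$. Both are outcomes. The pair $x_i,y_i$ is regular by Lemma~\ref{lem-sym}, applied to the permutations preserving $P$ and $Q$.

In the paradox, $x_i$ violates only the literal on $a_{i-1}a_i$, and $y_i$ violates only the negative literal. They have the same score, so the first literal is sacrificed if and only if the second is. This holds for every $i$, and (P) follows from Lemma~\ref{lem-sacr}.

For linear orders, the two ballots $a\succ b\succ c_1\succ\dots\succ c_{m-2}$ and $c_{m-2}\succ\dots\succ c_1\succ a\succ b$ cancel on all pairs except $\{a,b\}$. So this is again a McGarvey space. Its paradoxes are the directed cycles. Rotating a cycle permutes its literals transitively, so (P) follows from (N) and Lemma~\ref{lem-sacr}.
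\end{proof}

The case of linear orders is only a variant of the theorem of~\cite{YoLe}, whose Condorcet axiom is formulated differently.

\begin{remark}
For partitions with $m\ge3$, axiom (M) cannot be weakened to (B). Let $d'(x,y)$ be $d(x,y)$ plus the number of triples contained in a class of exactly one of $x,y$. If a triple lies in a class of some $t\in I(x,y)$, then two of its pairs belong to $x$ or two belong to $y$, so it lies in a class of $x$ or of $y$. It follows that $d'$ has the same intervals as $d$, and the median function of $d'$ satisfies (A), (B), (C), and (N). Consider the three partitions whose only non-singleton class is $\{a,b\}$, $\{b,c\}$, and $\{a,b,c\}$, respectively. The third one is a median of this profile for $d$, but not for $d'$.
\end{remark}

\section{Weak orders}

Weak orders and partial orders do not form McGarvey spaces, because no ballot contains two opposite arcs. We begin with facts common to both classes.

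\subsection{Thin pairs of asymmetric relations}
Let $X$ be the space of weak orders or of partial orders, and let $[ab]=\chi_{ab}-\chi_{ba}$. The margins are exactly the vectors of the cone
\[
K=\{w\in\Q^E: w(ab)+w(ba)\le0 \text{ for all arcs } ab\}.
\]
Indeed, the two linear orders used in the proof of Theorem~\ref{th-part} give the margin $2[ab]$. Placing $a$ and $b$ in one block in both of them gives $-2(\chi_{ab}+\chi_{ba})$, and these vectors generate $K$. In particular, the first hypothesis of Lemma~\ref{lem-link} holds whenever $x\sd y$ contains no two opposite arcs.

Let $s_t(ab)\in\{1,0,-1\}$ be the score of $t$ for the vector $[ab]$. Given $x\ne y$, let $\Delta$ be the set of unordered pairs $\{a,b\}$ with $s_x(ab)\ne s_y(ab)$. Such a pair is \emph{reversed} if these two values are $1$ and $-1$. For $e=\{a,b\}\in\Delta$ and $t\in I(x,y)$, set
\[
\theta_e(t)=\frac{s_t(ab)-s_x(ab)}{s_y(ab)-s_x(ab)}\in\{0,\tfrac12,1\}.
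\]
The value $\frac12$ can occur only when $e$ is reversed.

\begin{lemma}\label{lem-theta}
Let $x,y$ be thin with apex $z$, let $e,f\in\Delta$, and let $t\in I(x,y)$. Then:
\begin{enumerate}[(1)]
\item the numbers $\theta_h(z)$, $h\in\Delta$, are not all equal;
\item if $\theta_e(t)>\theta_f(t)$, then $\theta_e(z)>\theta_f(z)$;
\item if $\theta_e(t)=\frac12$, then $\theta_e(z)=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise they all equal $\frac12$, since $z\neq x,y$. Then $w(x)+w(y)-2w(z)=\sum_{\{a,b\}\in\Delta}(w(ab)+w(ba))\le0$ for every $w\in K$, contrary to (i).

(2) Let $e=\{a,b\}$ and $f=\{c,d\}$. A suitable linear combination $w$ of $[ab]$ and $[cd]$ belongs to $K$ and satisfies $w(t')-w(x)=\theta_e(t')-\theta_f(t')$ for all $t'\in I(x,y)$. Then $w(y)=w(x)<w(t)$, so $w(z)>w(x)$ by (ii).

(3) For $w=-\chi_{ab}-\chi_{ba}$ we have $w(x)=w(y)=-1<w(t)$. By (ii), $w(z)>-1$.
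\end{proof}

Given $x,y$ and a profile $\pi$, let $S=\sum_{e\in E}|w_\pi(e)|$, and choose $N>S$ and $N'>S+N|E|$. The vector equal to $N$ on $x\cap y$, to $0$ on $x\sd y$, and to $-N'$ elsewhere belongs to $K$. Let $\rho_\pi$ be a profile with this margin. Then $\Maj(\rho_\pi)=I(x,y)$, and at the profile $\pi+\rho_\pi$:
\begin{itemize}
\item[($*$)] every outcome not contained in $x\cup y$ has a negative score;
\item[($**$)] if $t,t'\subseteq x\cup y$ and $t\cap x\cap y\subsetneq t'\cap x\cap y$, then $t'$ has a larger score than $t$.
\end{itemize}

\subsection{Weak orders form an ACMN-space}
Let $L$ be an ACMN-function on weak orders, and let $o=\varnothing$ be the weak order with a single block. A \emph{merge} unites two consecutive blocks $P,Q$, i.e., it deletes the arcs of $P\times Q$. A \emph{split} is the inverse operation. By Lemma~\ref{lem-sym}, two weak orders differing by a merge form a regular pair.

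\begin{lemma}\label{lem-hub}
For every $x\ne o$, the pair $x,o$ is regular. Consequently, $L(\pi)=\Med(\pi)$ whenever $o\in\Med(\pi)$.
\end{lemma}

\begin{proof}
Fix $c$ in the first block of $x$ and $d$ in the last block. By Lemma~\ref{lem-link}, it suffices to link every other arc $ab\in x$ to $cd$. Let $\gamma$ be a profile with margin
\[
w=[ab]-\chi_{cd}-\chi_{ac}-\chi_{db},
\]
where $\chi_{ac}$ is omitted if $a=c$ and $\chi_{db}$ is omitted if $b=d$. The only arcs of $x$ on which $w$ is nonzero are $ab$ and $cd$, and $w(x)=w(o)=0$. No weak order satisfies $d\succsim c\succsim a\succ b\succsim d$. Hence $w(t)\le0$ for all $t$.

Every weak order $t$ can be transformed into $o$ by merges that do not decrease the score. Indeed, if $ab\notin t$, any merges will do. If $ab\in t$, keep one boundary between blocks that separates $a$ from $b$ until the last merge. The earlier merges delete only arcs of nonpositive margin, and the last one brings the score to $0$.

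Starting from some $t\in L(\gamma)$ and using regularity at each merge, we get $o\in L(\gamma)$. Starting from $x$, the score is constant along the sequence of merges, so going backwards from $o$ we get $x\in L(\gamma)$. Thus $\gamma$ is a tie linking $ab$ and $cd$.

Finally, let $o\in\Med(\pi)$. Comparing any winner with $o$ shows that it is a median and that $o$ wins. Comparing $o$ with any median then shows that this median wins.
\end{proof}

\begin{lemma}\label{lem-weak-conf}
Every pair $x,y$ of weak orders is confined. If $I^\circ(x,y)=\varnothing$, then the pair is regular.
\end{lemma}

\begin{proof}
Let $t\in L(\pi+\rho_\pi)$. By ($*$) and Lemma~\ref{lem-hub}, $t\subseteq x\cup y$. Suppose that $ab\in(x\cap y)\setminus t$. Since $ba\notin x\cup y$, the alternatives $a,b$ lie in the same block of $t$. Split this block into the alternatives $c$ such that $c\succsim a$ in $x$, followed by the others. The new arcs belong to $x$ and include $ab$. By ($**$) the score increases, contrary to the regularity of splits. Hence $t\in I(x,y)$.

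For the second assertion, it suffices to find a merge or a split of $x$ that belongs to $I(x,y)$. If some block of $x$ is not contained in a block of $y$, split it into its best elements according to $y$, followed by the others. Otherwise, since $x\ne y$, there are consecutive blocks $P,Q$ of $x$ with $(P\times Q)\cap y=\varnothing$, and we merge them.
\end{proof}

\begin{theorem}\label{th-weak}
For every $m$, the weak orders on $V$ form an ACMN-space.
\end{theorem}

\begin{proof}
Suppose that $L\ne\Med$. By Theorem~\ref{th-local} and Lemma~\ref{lem-weak-conf}, there is a thin pair $x,y$ whose apex $z$ has the same score as $x$ at every tie. We will construct $w\in K$ such that $o,x,y$ are medians and $z$ is not. By Lemma~\ref{lem-hub}, a profile with margin $w$ is then a tie, a contradiction.

By Lemma~\ref{lem-theta}(1), there are $e,f\in\Delta$ with $\theta_e(z)<\theta_f(z)$. Write $e=\{a,b\}$ and $f=\{c,d\}$ so that $s_y(ab)>s_x(ab)$ and $s_x(cd)>s_y(cd)$. We regard a \emph{strict} constraint $u\succ v$ or a \emph{weak} constraint $u\succsim v$ as an arc from $u$ to $v$. A constraint is \emph{common} if both $x$ and $y$ satisfy it. Thus $I(x,y)$ is the set of solutions of the common constraints.

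Let $\Gamma_e$ be the stronger of the constraints from $a$ to $b$ that $y$ satisfies, and let $\Gamma_f$ be the stronger of the constraints from $c$ to $d$ that $x$ satisfies. We make one exception: if exactly one of $e,f$ is reversed, we take the weak constraint on that pair. In all cases, $x$ satisfies $\Gamma_f$ but not $\Gamma_e$, and $y$ satisfies $\Gamma_e$ but not $\Gamma_f$.

Any $t\in I(x,y)$ satisfying $\Gamma_e$ and $\Gamma_f$ would have $\theta_e(t)>\theta_f(t)$, contrary to Lemma~\ref{lem-theta}(2). So the common constraints together with $\Gamma_e,\Gamma_f$ have no solution. Hence they contain a simple directed cycle through a strict constraint, since otherwise a linear ordering of the strong components would be a solution. The cycle contains $\Gamma_e$ and $\Gamma_f$, because $x$ satisfies all constraints but the first and $y$ all but the second. As $e\neq f$, it has length at least three.

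An arc $uv$ of the cycle is \emph{forward} in $t$ if $uv\in t$, and \emph{backward} if $vu\in t$. A weak order with a forward arc also has a backward arc. Common constraints are not backward in $x$, $y$, or $z$. Given numbers $0\le\alpha_g\le\beta_g$ for the arcs $g$ of the cycle, let $w\in K$ be equal to $\alpha_g$ on $g$, to $-\beta_g$ on the opposite arc, and to $0$ elsewhere. If
\begin{equation}\label{eq-hub}
\textstyle\sum_h\alpha_h\le\alpha_g+\beta_g\quad\text{for every arc } g \text{ of the cycle},
\end{equation}
then all scores are at most $0$, so $o$ is a median. It remains to choose these numbers so that~\eqref{eq-hub} holds and $w(x)=w(y)=0>w(z)$.

\emph{Case 1: both $e$ and $f$ are reversed.} Take $\alpha=\beta=1$ on $ab$ and $cd$, and $\alpha=0$, $\beta=2$ on the other arcs. Then~\eqref{eq-hub} holds, and $w(t)=2(\theta_e(t)-\theta_f(t))$ for $t=x,y,z$, as required.

\emph{Case 2: exactly one of $e,f$ is reversed.} Exchanging $x$ and $y$ if necessary, assume that it is $e$. Then $\Gamma_e$ is weak, $\theta_f(z)=1$, and $\theta_e(z)\le\frac12$. Since $ab$ is forward in $y$, some arc is backward in $y$, and this can only be $cd$. So $s_y(cd)=s_z(cd)=-1$ and $s_x(cd)=0$, and $\Gamma_f$ is weak. Therefore the cycle contains a strict common constraint $g$. Take $\alpha=1$ on $g$ and $ab$, and $\alpha=0$ on the other arcs. Take $\beta=1$ on $ab$, and $\beta=2$ on the other arcs. Then~\eqref{eq-hub} holds, $w(x)=1-1=0$, $w(y)=2-2=0$, and $w(z)\le1-2<0$.

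\emph{Case 3: neither $e$ nor $f$ is reversed.} Then $z$ agrees with $x$ on $e$ and with $y$ on $f$. Take $\alpha=1$ on one strict constraint $g$ of the cycle, $\alpha=0$ on the other arcs, and $\beta=1$ on all arcs. Then~\eqref{eq-hub} holds. If $\Gamma_e$ is weak, then $ab$ is the only backward arc of $x$ and $g$ is forward in $x$. If $\Gamma_e$ is strict, then $x$ has no backward arc and thus no forward arc. In both cases $w(x)=0$, and similarly $w(y)=0$.

If $\Gamma_e$ and $\Gamma_f$ are both weak, then $z$ has two backward arcs and $w(z)<0$. Suppose that one of them is strict, say $\Gamma_e$. As $x$ has no forward arc, $\Gamma_e$ is the only strict constraint of the cycle. Then $g=ab$ is not forward in $z$ and $cd$ is backward in $z$, so again $w(z)<0$.
\end{proof}

\section{Partial orders}

For partial orders, neutrality does not directly relate the two ways of repairing a failure of transitivity, namely adding an arc and deleting one. We show that a fourth alternative is both needed and sufficient to relate them.

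\subsection{Three alternatives admit two ACMN-functions}
Let $m=3$, and write $abc$ for the chain $\{ab,bc,ac\}$. We say that $abc$ is \emph{discarded} at a margin $w$ if $w(ac)<0$, the chain $abc$ is a median, and at least one of $\{ab\},\{bc\}$ is a median. Let $L_3(\pi)$ be the set of medians that are not discarded at $w_\pi$. Like the function on the 6-cycle in~\cite{BCCV}, it breaks some ties of $\Med$.

\begin{proposition}\label{prop-three}
$L_3$ is an ACMN-function different from $\Med$.
\end{proposition}

\begin{proof}
The set $L_3(\pi)$ is nonempty, since single arcs are never discarded. Axioms (A) and (N) are clear, and (M) holds because a discarded chain violates a majority literal. The chain $abc$ is discarded at $[ab]+[bc]-\chi_{ac}$, so $L_3\ne\Med$.

To prove (C), let $y$ be a winner at two margins $w$ and $w'$. The medians at $w+w'$ are the common medians at $w$ and $w'$. Let $x=abc$ be such a median. We have to show that $x$ is discarded at $w+w'$ if and only if it is discarded at $w$ or at $w'$. The direct implication is immediate.

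Conversely, let $x$ be discarded at $w$. Comparing $x$ with $\{bc\}$ and $\{ab\}$ gives $w(ab),w(bc)\ge-w(ac)>0$. So $w$ is negative on $ba$, $cb$, and $ac$. A partial order containing at most one of $ab,bc,ca$ remains a partial order when these three negative arcs are deleted. Hence the median $y\neq x$ is one of $\{ab\},\{bc\},\{ca\},bca,cab$.

For every $v\in K$ we have
\[
v(x)+v(\{ca\})\le v(\{ab\})+v(\{bc\}),\quad v(x)+v(bca)\le 2v(\{bc\}),\quad v(x)+v(cab)\le 2v(\{ab\}).
\]
Therefore one of $\{ab\},\{bc\}$ is a median at both $w$ and $w'$. Suppose that it is $\{ab\}$, the other case being symmetric. Then $w'(bc)+w'(ac)=0$, and comparing $x$ with $\{ab,ac\}$ gives $w'(bc)\ge0$. Thus $w'(ac)\le0$, and $x$ is discarded at $w+w'$.
\end{proof}

\subsection{Partial orders on at least four alternatives form an ACMN-space}
Let $m\ge4$ and let $L$ be an ACMN-function on partial orders. We first derive from $L$ two functions defined on margins.

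Choose profiles $\lambda_{ab}$ and $\tau_{ab}=\tau_{ba}$ with margins $[ab]$ and $-\chi_{ab}-\chi_{ba}$. By averaging, we can make this choice commute with the permutations of $V$. Each $w\in K$ is the margin of a unique nonnegative combination $\pi_w$ of these profiles that never uses both $\lambda_{ab}$ and $\lambda_{ba}$. Set $L(w)=L(\pi_w)$. The difference $\pi_w+\pi_{w'}-\pi_{w+w'}$ is a profile with zero margin. Hence $w\mapsto L(w)$ satisfies (C), as well as (M) and (N).

For a linear order $r$, seen as a set of arcs, let $X^r$ be the set of partial orders contained in $r$.

\begin{lemma}\label{lem-face}
If $w_\pi\le0$ outside $r$, then $L(\pi)\cap X^r$ is nonempty and depends only on the restriction $v$ of $w_\pi$ to $r$. Denoting this set by $L_r(v)$ defines an ACM-function on the McGarvey space $(X^r,2^r)$.
\end{lemma}

\begin{proof}
If $t\in L(\pi)$, then $t\cap r\in L(\pi)$ by Lemma~\ref{lem-qc}. Every vector of $\Q^r$ extends to a vector of $K$ that is nonpositive outside $r$. Let $\sigma$ be a profile whose margin is such an extension of $-v$, and let $\pi'$ be a second profile as in the statement with the same $v$. By (M), both $L(\pi+\sigma)$ and $L(\pi'+\sigma)$ contain $X^r$. By (C),
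\[
L(\pi)\cap X^r=L(\pi+\sigma+\pi')\cap X^r=L(\pi')\cap X^r.
\]
The function $L_r$ inherits (C) and (M) from $L$.
\end{proof}

\begin{lemma}\label{lem-tri}
For distinct $a,b,c$, the partial orders $\{ab\}$, $\{bc\}$, and $abc$ all win at the margin $\psi(a,b,c)=[ab]+[bc]-\chi_{ac}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-qc}, at a margin supported on three alternatives, whether an outcome wins depends only on its restriction to them. For $\beta\ge1$, consider
\[
\omega_\beta(a,b,c)=\chi_{ab}+\chi_{bc}+\chi_{ca}-\beta(\chi_{ba}+\chi_{cb}+\chi_{ac})\in K.
\]
Again by Lemma~\ref{lem-qc}, a winner at this margin restricts to one of the \emph{single arcs} $\{ab\},\{bc\},\{ca\}$ or to one of the \emph{chains} $abc,bca,cab$. By (N), for each $\beta$ either the three single arcs win for every ordered triple, or the three chains win for every ordered triple. Fix a fourth alternative $d$.

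\begin{claim}\label{cl-single}
The single arcs win for some $\beta$.
\end{claim}

\begin{proof}
Suppose that the chains win for all $\beta$. Let $x$ be the chain $a\succ b\succ c\succ d$ and let $y$ be the chain $b\succ c\succ d\succ a$, all other alternatives being isolated. Let $U$ be the linear span of the vectors $w\in K$ with $x,y\in L(w)$. By (M), $U$ contains $\chi_e$ for every arc $e\notin x\sd y$: use $-\chi_e$ if $e\notin x\cup y$, and $[e]$ if $e\in x\cap y$.

For $pq\in\{bc,bd,cd\}$, both $x$ and $y$ win at $\omega_\beta(a,p,q)$. Taking $\beta=1,2$, we see that $U$ contains $\chi_{ap}+\chi_{qa}$ and $\chi_{pa}+\chi_{aq}$. Hence $U$ contains
\[
(\chi_{ab}+\chi_{da})-(\chi_{ac}+\chi_{da})-(\chi_{ba}+\chi_{ac})+[bc]=[ab]+[bc]-2\chi_{ac}.
\]

The outcome $x$ wins at $\omega_3(a,b,c)$ and at $-\chi_{ca}$, and thus at their sum. By Lemma~\ref{lem-face} with $r\supseteq x$, it also wins at $w=[ab]+[bc]-3\chi_{ac}$. Since $w+\chi_{ac}\in U$, we can write $w+\gamma=-\chi_{ac}+\gamma'$, where $\gamma,\gamma'\in K$ and $x,y$ win at both $\gamma$ and $\gamma'$. Then $x$ wins at $w+\gamma$. On the other hand, $y\in L(-\chi_{ac})\cap L(\gamma')$, so this intersection equals $L(-\chi_{ac}+\gamma')$. It does not contain $x$, because $ac\in x$. This is a contradiction.
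\end{proof}

Take $\beta$ as in Claim~\ref{cl-single} and let $y=abc$. For $x=\{bc,da\}$ we have $x\sd y=\{da,ab,ac\}$. The margins $\omega_\beta(d,a,b)$ and $\omega_\beta(d,a,c)$ give ties linking $da$ to $ab$ and to $ac$. For $x'=\{ab,cd\}$ we have $x'\sd y=\{cd,bc,ac\}$. The margins $\omega_\beta(b,c,d)$ and $\omega_\beta(a,c,d)$ give ties linking $cd$ to $bc$ and to $ac$. By Lemma~\ref{lem-link}, the pairs $x,y$ and $x',y$ are regular.

At $\psi(a,b,c)$, the outcomes $x,x',y$ have the same score, and they restrict to $\{bc\},\{ab\},abc$. So these three partial orders all win or all lose. One of them wins, by Lemma~\ref{lem-sacr} applied to $L_r$ with $r\supseteq y$.
\end{proof}

\begin{lemma}\label{lem-acyclic}
If $x\neq y$ and $x\cup y$ is acyclic, then the pair $x,y$ is regular.
\end{lemma}

\begin{proof}
We first show that each $L_r$ satisfies (P). A paradox of $X^r$ consists of the positive literals on a path $a_0a_1,\dots,a_{k-1}a_k$ with $k\ge2$, and of the negative literal on $a_0a_k$. Let $t$ be the chain $a_0\succ\dots\succ a_k$. For $1\le i\le k$, let $P=\{a_0,\dots,a_{i-1}\}$, $Q=\{a_i,\dots,a_k\}$, and $t_i=t\setminus(P\times Q)$.

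By Lemma~\ref{lem-tri}, the margin $\psi(p,q,q')$ gives a tie for $t_i,t$ linking $pq$ and $pq'$, whenever $p\in P$ and $q\succ q'$ in $Q$. Similarly, $\psi(p,p',q)$ links $p'q$ and $pq$, whenever $p\succ p'$ in $P$ and $q\in Q$. By Lemma~\ref{lem-link}, the pair $t_i,t$ is regular. Hence the literal on $a_{i-1}a_i$ is sacrificed by $L_r$ if and only if the negative literal is. By Lemma~\ref{lem-sacr}, (P) holds. By Theorem~\ref{th-mcg}, $L_r$ is the median function of $X^r$.

Now choose $r\supseteq x\cup y$, and let $x\in L(\pi)$. Let $\rho$ be a profile whose margin is zero on $r$ and so negative outside $r$ that $w_{\pi+\rho}\le0$ there. Then $L(\rho)=X^r$, so $L(\pi+\rho)=L(\pi)\cap X^r$. By the above, this is the set of maximizers of $w_\pi$ on $X^r$. Regularity follows.
\end{proof}

\begin{theorem}\label{th-poset}
The partial orders on $V$ form an ACMN-space if and only if $m\ne3$.
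\end{theorem}

\begin{proof}
If $m\le2$, then $\Maj(\pi)$ is never empty and (M) determines $L$. The case $m=3$ is Proposition~\ref{prop-three}. Let $m\ge4$.

We first show that every pair $x,y$ is confined. Let $t\in L(\pi+\rho_\pi)$. By ($*$) and Lemma~\ref{lem-acyclic} applied to $t$ and $\varnothing$, we have $t\subseteq x\cup y$. Suppose that $ab\in(x\cap y)\setminus t$. Since $ba\notin t$, the set $t\cup\{ab\}$ is acyclic. Let $t'\subseteq x\cap y$ be the transitive closure of $(t\cap x\cap y)\cup\{ab\}$. Then $t\cup t'$ is acyclic, and $t'$ has a larger score than $t$ by ($**$). This contradicts Lemma~\ref{lem-acyclic}, so $t\in I(x,y)$.

Suppose that $L\ne\Med$, and let $x,y$ be as in Theorem~\ref{th-local}. By Lemma~\ref{lem-acyclic}, $x\cup y$ contains a directed cycle. So neither of $x,y$ contains the other, and $x\cap y\in I^\circ(x,y)$. Hence the pair is thin, with some apex $z$. By Lemma~\ref{lem-theta}(1), $|\Delta|\ge2$.

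Since $x\not\subseteq y$, some covering arc $ab$ of $x$ does not belong to $y$. Let $e=\{a,b\}$. The partial order $x\setminus\{ab\}$ lies in $I(x,y)$, and $\theta_h$ is positive on it only for $h=e$. By Lemma~\ref{lem-theta}(2), $e$ is the unique maximizer of $h\mapsto\theta_h(z)$. In particular, $ab$ is the only covering arc of $x$ outside $y$. Symmetrically, $y$ has a unique covering arc $cd$ outside $x$, and $f=\{c,d\}$ is the unique minimizer. Thus $\theta_e(z)>\theta_f(z)$.

The covering arcs of $x$ and $y$ contain a simple directed cycle. All of these arcs except $ab$ and $cd$ belong to $x\cap y$, so the cycle uses both $ab$ and $cd$. By transitivity, $ba\in y$ and $dc\in x$. Hence $e$ and $f$ are reversed, and $\theta_e(x\cap y)=\theta_f(x\cap y)=\frac12$. By Lemma~\ref{lem-theta}(3), $\theta_e(z)=\theta_f(z)$, a contradiction.
\end{proof}

\section{Perspectives}

We showed that anonymity, consistency, majority, and neutrality characterize the median procedure on partitions, preorders, weak orders, and partial orders, with the single exception of partial orders on three alternatives. For spaces without symmetries, neutrality can be replaced by the paradox axiom, provided that all margins occur.

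We do not know which spaces outside the McGarvey class are ACMP-spaces. Theorem~\ref{th-local} holds in every space, so this question reduces to confinement, to intervals with empty interior, and to thin pairs. The same approach may apply to semiorders and interval orders. For weak orders, we do not know whether (M) can be weakened to betweenness, which fails for partitions. Finally, giving arbitrary positive weights to the issues preserves (A), (C), and (M). It would be interesting to decide for which classes of relations these weighted medians are the only continuous ACM-functions.

\end{document}
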